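\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defin}{Definition}[section]

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\W}{\mathcal W}
\newcommand{\emme}{\mathcal M}
\DeclareMathOperator{\fl}{fl}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ang}{ang}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dlog}{dlog}

\title{Projective Wonderful Models of Almost Minimal Size\\ for Toric Arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
To an essential divisorial arrangement in an $n$-dimensional torus we attach an integer $\beta$, a weighted sum of lattice volumes. Every wonderful model of the complement has at least $\beta/(2^nn!)$ strata, and we construct a projective one with $O_{n,\varepsilon}(\beta^{1+\varepsilon})$ strata. For arbitrary toric arrangements we deduce sharp bounds in terms of the height $H$ of the defining characters. In particular, one smooth projective fan with $O_n(H^{n(n-1)})$ cones serves all the arrangements of height at most $H$, and this order of magnitude is optimal.
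\end{abstract}

\section{Introduction}

Let $T$ be a complex torus of dimension $n$, with character lattice $M$ and dual lattice $N$, and put $V=N\otimes\R$. We write $x_\chi$ for the function on $T$ given by $\chi\in M$. A direct summand $\Gamma\subset M$ and a homomorphism $\phi:\Gamma\to\C^*$ determine a \emph{layer} and a subspace of $V$:
$$\K=\{t\in T\mid x_\chi(t)=\phi(\chi)\text{ for all }\chi\in\Gamma\},\qquad V_\K=\Gamma^\perp .$$
A \emph{toric arrangement} $\A$ is a finite set of layers different from $T$, and $\emme(\A)$ is the complement of their union. The \emph{$\A$-layers} are the connected components of the intersections of elements of $\A$, including $T$. The arrangement is \emph{divisorial} if its elements are hypersurfaces, and \emph{essential} if their lattices together span $M\otimes\R$.

A \emph{wonderful model} is a smooth complete variety $\W$ in which $\emme(\A)$ is the complement of a normal crossing divisor with smooth components. Its \emph{strata} are the connected components of the intersections of these components, including $\W$ itself. Its \emph{size} $s(\W)$ is the number of strata.

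De Concini and Gaiffi \cite{DG} proved that a projective wonderful model can always be obtained by blowing up the closures of the layers in a suitable toric variety, which they produce by a variant of an algorithm of \cite{DP85}. Their result gives no bound on the size of the model, and in \cite[Remark 6.1]{DG} they ask for a more efficient procedure. In this paper we determine how efficient a procedure can be. The results are the following.

\begin{enumerate}
\item[1)] Let $\A$ be essential and divisorial, and let $\beta(\A)$ be the integer of Definition \ref{def:beta}. Every wonderful model $\W'$, projective or not and however constructed, satisfies
$$s(\W')\geq \beta(\A)/(2^nn!).$$
For every $\varepsilon>0$ there is a projective model $\W$, of the kind considered in \cite{DG}, with
$$s(\W)\leq c(n,\varepsilon)\,\beta(\A)^{1+\varepsilon}.$$
If $n\leq3$ one can take $\varepsilon=0$ (Theorems \ref{teo:lower} and \ref{teo:main}).

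\item[2)] Let $M=\Z^n$, $n\geq2$, and say that a layer has \emph{height} at most $H$ if its lattice has a basis with entries in $[-H,H]$. There is a smooth projective fan with $O_n(H^{n(n-1)})$ cones which can be used for all the arrangements of such layers. The bound is optimal up to the constant (Theorem \ref{teo:universal}).

\item[3)] Among the arrangements of at most $m$ layers of height at most $H$, of any codimensions, the worst size of a smallest projective model is $H^{n(n-1)/2+o(1)}$ for fixed $m\geq n\geq3$. It is of exact order $(mH)^n$ for $m\geq\max(n,H^{n-2})$ (Theorem \ref{teo:height}).
\end{enumerate}
We do not know whether $\varepsilon$ can be removed from 1) when $n\geq4$.

Let us review the earlier work. Wonderful models were introduced for subspace arrangements in \cite{DP95} and extended in \cite{MP,Li}. A non-complete model for toric arrangements is due to Moci \cite{Mo}. The projective models of \cite{DG} have since been used to compute cohomology rings, monomial bases and Morgan algebras \cite{DG2,MoP,GaPS,GiPS}. These computations take the fan as an input, so their complexity depends on its size. As far as we know, no sharp bound for this size was available.

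On the side of toric desingularization, the lengths of the vectors needed to subdivide a cone of multiplicity $\mu$ into smooth cones were bounded in \cite{BG,BvT,vT}; the last of these papers obtains $\mu^{O(n)}$. Bakhtary \cite{Ba} gives a canonical projective resolution, with a bound on the number of cones that is exponential in $\mu$. We need the count $\mu^{1+\varepsilon}$, simultaneously on all the cones of a fan, and we include a complete proof of it.

The paper is organized as follows. In Section \ref{sec:models} we count the strata of the models of \cite{DG}, and in Section \ref{sec:beta} we define $\beta(\A)$. In Section \ref{sec:lower} we show that every wonderful model of a divisorial arrangement determines a smooth fan with the sign property used in \cite{DG}; this leads to the lower bound. Section \ref{sec:algorithm} contains the subdivision algorithm, which is applied in Section \ref{sec:construction}. Sections \ref{sec:universal} and \ref{sec:height} deal with arrangements of bounded height.

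We write $a\ll b$ if $a\leq cb$ for a constant $c$ which, unless otherwise stated, depends only on $n$.

\section{The strata of the model associated to a fan}\label{sec:models}

As in \cite{DG}, a layer with lattice $\Gamma$ has \emph{property $(E)$} with respect to a fan $\Delta$ if, for each cone of $\Delta$, the space $\Gamma\otimes\R$ has a basis of functions which are nonnegative on that cone. We call $\Delta$ \emph{good} for $\A$ if it is smooth and projective and all the elements of $\A$ have property $(E)$. All the $\A$-layers then have it too. We denote the toric variety by $K_\Delta$ and the orbit of a cone $\sigma$ by $\mathcal O_\sigma$.

\begin{prop}\label{prop:strata}
Let $\Delta$ be good for $\A$. Blow up in $K_\Delta$ the closures of the $\A$-layers $\K\neq T$, in order of increasing dimension. The result is a projective wonderful model $\W(\A,\Delta)$. Its strata correspond to the pairs formed by a chain of $\A$-layers $T=\K_0\supsetneq\dots\supsetneq\K_j$, with $j\geq0$, and a cone $\sigma\in\Delta$ contained in $V_{\K_j}$.
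\end{prop}

\begin{proof}
By \cite[Theorem 3.1]{DG} and its proof, $\overline\K$ meets $\mathcal O_\sigma$ exactly when $\sigma\subset V_\K$. In that case, in the chart $\mathbb A^{\dim\sigma}\times\mathcal O_\sigma$, it is the product of the first factor and a layer of the second. So, analytically locally, we have the product of an arrangement of coordinate hyperplanes and a subspace arrangement. The closures of the proper $\A$-layers and the boundary divisors therefore form a building set, and $\W(\A,\Delta)$ is the corresponding model of \cite[Sections 2, 7 and 8]{DG}. On the subspace arrangement it is the maximal model of \cite{DP95}.

It follows that a set of boundary components has nonempty intersection exactly when it comes from a pair as in the statement. Remove all the other components from this intersection. What remains is dense, and it is a fibre bundle over an open subset of the layer $\overline\K_j\cap\mathcal O_\sigma$. The fibre is a product of complements of projective subspace arrangements. Hence the intersection is connected.
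\end{proof}

By \cite[Theorem 9.1]{DG}, this model has property $(S)$: its integer cohomology is even, torsion free and isomorphic to the Chow ring.

Suppose that $\A$ is divisorial. For an $\A$-layer $\K$ of codimension $r$, let $\fl(\K)$ be the number of chains of $\A$-layers $T=\K_0\supsetneq\dots\supsetneq\K_r=\K$. We call them the \emph{flags} of $\K$. Every chain from $T$ to $\K$ is contained in a flag. The space $V_\K$ is a union of cones of $\Delta$, and we let $|\Delta_\K|$ be the number of those which span it. Proposition \ref{prop:strata} gives
\begin{equation}\label{eq:size}
s(\W(\A,\Delta))\leq 2^n\sum_\K \fl(\K)\,|\Delta_\K| .
\end{equation}

\section{The invariant $\beta(\A)$}\label{sec:beta}

Volumes in a rational subspace $U\subset V$ are normalized in this section so that $N\cap U$ has covolume one. The \emph{multiplicity} $\mu(\sigma)$ of a simplicial cone of dimension $d$ is $d!$ times the volume of the simplex spanned by $0$ and the primitive generators. The cone is smooth when $\mu(\sigma)=1$.

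For a pointed rational cone $C$ of dimension $d\geq1$ let $P(C)$ be the convex hull of its nonzero lattice points. It is a polyhedron with recession cone $C$. We put
$$e(C)=d!\,\vol(C\setminus P(C)),\qquad e(\{0\})=1 .$$
The subdivision in the next lemma is the one used by Reid \cite{Re} for toric canonical models.

\begin{lemma}\label{lem:sail}
\begin{enumerate}
\item[1)] A subdivision of $C$ into smooth cones has at least $e(C)$ maximal cones.
\item[2)] Every projective fan $\Phi$ has a projective simplicial subdivision $\Sigma$ with the following property. If $\sigma\in\Sigma$ lies in $C\in\Phi$, then its primitive generators are vertices of a common bounded face of $P(C)$. In particular
$$\sum_{\sigma\subset C,\ \dim\sigma=\dim C}\mu(\sigma)=e(C).$$
\end{enumerate}
\end{lemma}

\begin{proof}
1) If $u_1,\dots,u_d$ generate one of the smooth cones, the points $\sum t_iu_i$ with $t_i\geq0$ and $\sum t_i\geq1$ lie in $P(C)$. So this cone meets $C\setminus P(C)$ in a set of volume at most $1/d!$.

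2) The cones over the bounded faces of $P(C)$ subdivide $C$. These subdivisions are compatible, because $P(C)\cap C'=P(C')$ for a face $C'$ of $C$. The homogeneous function equal to $1$ on all the bounded faces is concave on each $C$, and its domains of linearity in $C$ are the new cones. Thus we obtain a projective fan. Star subdivisions at all its rays make it simplicial and preserve projectivity \cite[\S11.1]{CLS}.
\end{proof}

Let $\A$ be essential and divisorial, with hypersurfaces $x_{\chi_i}=b_i$. The hyperplanes $\chi_i^\perp$ cut $V$ into a complete fan $\Phi(\A)$. It is projective, being the normal fan of a zonotope. A smooth projective fan is good for $\A$ exactly when it subdivides $\Phi(\A)$.

\begin{defin}\label{def:beta}
For an $\A$-layer $\K$, let $e(\K)$ be the sum of the numbers $e(C)$ over the cones $C\in\Phi(\A)$ which span $V_\K$. We set
$$\beta(\A)=\sum_\K\fl(\K)\,e(\K).$$
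\end{defin}

For instance, take the curves $x=1$, $y=1$, $x=y$ in $(\C^*)^2$. The torus contributes $6$, each curve contributes $2$, and the point contributes $3$. So $\beta=15$, which is the number of zero-dimensional strata of the model $\overline M_{0,5}$.

\section{The fan of an arbitrary wonderful model}\label{sec:lower}

In this section $\A$ is essential and divisorial and $\W$ is any wonderful model, with boundary $D=\bigcup D_a$. We recover a fan from $\W$ by the methods of geometric tropicalization \cite{HKT} and of the Kontsevich--Soibelman skeleton (see \cite{MN}). We use repeatedly that, near a point of $\W$, an invertible function on $\emme(\A)$ is a unit times a Laurent monomial in the equations of the $D_a$. This applies to the $x_\chi$ and to the functions $g_i=x_{\chi_i}-b_i$.

Define $\nu_a\in N$ by $\langle\chi,\nu_a\rangle=\ord_{D_a}x_\chi$. Let $S$ be a stratum, say a component of $D_1\cap\dots\cap D_d$, and let $S^\circ$ be the complement in $S$ of the other $D_a$. Let $\sigma_S$ be the cone spanned by $\nu_1,\dots,\nu_d$, and let $T_S$ be the torus with character lattice $M\cap\sigma_S^\perp$. The characters in this lattice define a morphism $\pi_S:S^\circ\to T_S$.

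For $t\in\R_{>0}^d$, let $v_{S,t}$ be the monomial valuation at the generic point of $S$ which gives weight $t_a$ to a local equation $z_a$ of $D_a$. For $u\in V$, let $v_u$ be the valuation of $\C(T)$ given by
$$v_u\Big(\sum c_\chi x_\chi\Big)=\min\{\langle\chi,u\rangle\mid c_\chi\neq0\}.$$
The invariant volume form $\omega$ of $T$ is a section of $\Omega^n_\W(\log D)$. We call $S$ \emph{toric} if this section does not vanish identically on $S$.

\begin{lemma}\label{lem:toric}
If $S$ is toric, then $\nu_1,\dots,\nu_d$ are part of a basis of $N$, the map $\pi_S$ is birational, and $v_{S,t}=v_u$ for $u=\sum t_a\nu_a$.
\end{lemma}

\begin{proof}
At the generic point of $S$, the map $\chi\mapsto\dlog x_\chi$ identifies $M\otimes\C(S)$ with the middle term of the residue sequence
$$0\to\Omega^1_S\to\Omega^1_\W(\log D)|_S\to\mathcal O_S^{\,d}\to0 .$$
The residue of $\dlog x_\chi$ is $\nu(\chi)=(\langle\chi,\nu_a\rangle)_a$. Hence the $\nu_a$ are linearly independent and $\pi_S$ is dominant.

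Write $x_\chi=h_\chi z^{\nu(\chi)}$ with $h_\chi$ a unit. Since $\pi_S$ is dominant, the functions $h_\chi|_S$ with a fixed value of $\nu(\chi)$ are linearly independent over $\C$. So the terms of least weight of a Laurent polynomial cannot cancel, and $v_{S,t}=v_u$.

Now take $t_1,\dots,t_d$ independent over $\Q$. The equality of the two value groups says that $\nu:M\to\Z^d$ is surjective. The equality of the two residue fields says that $\C(T_S)=\C(S)$.
\end{proof}

\begin{prop}\label{prop:fan}
The cones $\sigma_S$, for $S$ toric, are distinct and form a smooth complete fan which subdivides $\Phi(\A)$.
\end{prop}

\begin{proof}
Let $u\in N$ be primitive. Then $v_u$ is the order along a toric divisor, on which $\omega$ has a simple pole. Let $Z$ be the centre of $v_u$ on $\W$. At a general point of $Z$ choose local parameters such that $Z=\{z_1=\dots=z_c=0\}$ and $D=\{z_1\cdots z_d=0\}$, with $d\leq c$. Then
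$$\omega=h\,z_{d+1}\cdots z_n\ \dlog z_1\wedge\dots\wedge\dlog z_n$$
with $h$ regular. A wedge product of logarithmic differentials has at most a simple pole along any divisor, so $v_u(hz_{d+1}\cdots z_n)=0$. Hence $c=d$ and $Z$ is a toric stratum. Moreover $u=\sum v_u(z_a)\nu_a$ lies in the relative interior of $\sigma_Z$. Conversely, if $S$ is toric and $u$ lies in the relative interior of $\sigma_S$, then $S=Z$ by Lemma \ref{lem:toric}.

So the relative interiors of the rational cones $\sigma_S$ partition $N\otimes\Q$. A stratum containing a toric stratum is toric, so this set of cones is closed under taking faces. It is therefore a complete fan, and it is smooth by Lemma \ref{lem:toric}.

Finally, $v_{S,t}(g_i)$ is linear in $t$ and equals $\min(\langle\chi_i,u\rangle,0)$. Thus $\chi_i$ does not change sign on $\sigma_S$.
\end{proof}

We call the zero-dimensional strata \emph{corners}.

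\begin{teo}\label{teo:lower}
Every wonderful model of an essential divisorial arrangement $\A$ has at least $\beta(\A)/(2^nn!)$ corners.
\end{teo}

\begin{proof}
Let $U$ be one of the subspaces $V_\K$, of codimension $r$. By Proposition \ref{prop:fan} and Lemma \ref{lem:sail}, there are at least $e(\K)$ toric strata $S$ such that $\sigma_S$ spans $U$. Each corner lies in $2^n$ strata. So it suffices to show that each such $S$ contains at least $\frac1{r!}\sum_{V_\K=U}\fl(\K)$ corners. This is clear if $r=0$.

The $g_i$ with $\chi_i\in U^\perp$ define an arrangement in the $r$-dimensional torus $T_S$. Its zero-dimensional layers correspond to the $\K$ with $V_\K=U$, and they have the same flags. Since $\pi_S$ is birational, we regard these $g_i$ as invertible functions on $S^\circ$.

Fix such a $\K$, with corresponding point $p\in T_S$, and a flag of $\K$. In exponential coordinates at $p$ the arrangement is linear. Choose linear coordinates $y_1,\dots,y_r$ so that the $j$-th member of the flag is $y_1=\dots=y_j=0$. Choose $t_1>\dots>t_r>0$ independent over $\Q$. The monomial valuation with these weights on $\C[[y_1,\dots,y_r]]$ restricts to a valuation $v$ of $\C(S)$. If $g_i(p)=0$, then $v(g_i)=t_j$, where $j$ is the first index such that $g_i$ vanishes on the $j$-th member of the flag. Every $t_j$ occurs.

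The values of $v$ on the invertible functions of $S^\circ$ thus have rational rank $r$. So the centre of $v$ on $S$ lies on $r$ boundary components of $S$; in other words, it is a corner $P$. Furthermore, the values of the $r$ local equations at $P$ are independent over $\Q$. Hence two invertible functions have the same value exactly when they have the same orders along these $r$ components.

In particular, the characters of $T_S$ are units at $P$, and their values at $P$ are their values at $p$. So $P$ determines $p$. It also determines the partition of $\{i\mid g_i(p)=0\}$ into $r$ blocks according to $v(g_i)$. The flag is recovered from an ordering of the blocks. Therefore at most $r!$ flags give the same corner.
\end{proof}

\section{A subdivision algorithm}\label{sec:algorithm}

The usual resolution of a cone lowers multiplicities at the price of lengthening the generators. We first use only those subdivisions for which this price is small. Fix $\delta>0$.

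\begin{defin}
Let $\tau$ be a simplicial cone with primitive generators $v_1,\dots,v_d$. A sequence of star subdivisions of $\tau$ is \emph{economical} if there is $R\geq2$ such that
\begin{enumerate}
\item[a)] all the centres are lattice points $\sum t_iv_i$ with every $t_i>0$ and $\sum t_i\leq R$;
\item[b)] every resulting $d$-dimensional cone $\tau'$ satisfies $R\,\mu(\tau')^\delta\leq\mu(\tau)^\delta$.
\end{enumerate}
\end{defin}

The next proof takes a limit of finite subgroups of a compact torus, an idea used in the study of lattice simplices and toric singularities by Lawrence \cite{La} and Borisov \cite{Bo}.

\begin{lemma}\label{lem:step}
For each $d\geq2$ there is $h_d=h_d(\delta)\geq1$ with the following property. If $\tau$ is a simplicial cone of dimension $d$ and $\mu(\tau)>h_d\,\mu(F)$ for every facet $F$, then $\tau$ has an economical subdivision.
\end{lemma}

\begin{proof}
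Suppose not, and let $\tau_k$ be a counterexample for the value $h_d=k$. Using its generators as a basis, we identify $\tau_k$ with the positive orthant of $\R^d$. Its lattice becomes a lattice $\Lambda_k$ in which $\Z^d$ has index $\mu(\tau_k)$. The $i$-th coordinate maps $\Lambda_k/\Z^d$ onto a subgroup of $\R/\Z$ of order $\mu(\tau_k)/\mu(F_i)>k$, where $F_i$ is the $i$-th facet.

After passing to a subsequence, the groups $\Lambda_k/\Z^d$ converge in the Hausdorff metric to a closed subgroup $G\subset\R^d/\Z^d$. Every coordinate maps $G$, and hence its identity component, onto $\R/\Z$. The Lie algebra of $G$ is a rational subspace, so it contains a vector $w\in\Z^d$ with no zero coordinate. Every point of $\Z^d+\R w$ is a limit of points of $\Lambda_k$. Put $R=1+\sum|w_i|$ and choose an integer $q\geq2$ with $R\,(2R^2/q)^\delta\leq1$.

\emph{A subdivision in the limit.} We construct star subdivisions at interior points of the orthant which belong to $\Z^d+\R w$ and have coordinate sum less than $R$, so that every resulting maximal cone has determinant at most $R^2/q$. Determinants are taken in absolute value, using as generators the standard vectors $e_i$ and the chosen points.

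If all the $w_i$ have the same sign, we may assume it is positive, and the single point $w/q$ suffices. Otherwise write $w=w^+-w^-$, where $w^+,w^-\geq0$ have disjoint supports $I,J$. Subdivide successively at
$$p_j=(1-j/q)\,w^-+(j/q)\,w^+,\qquad j=1,\dots,q-1 .$$
For $l\in J$ let $C_{j,l}$ be the cone spanned by $p_j$ and the $e_i$ with $i\neq l$. Its determinant is $(1-j/q)|w_l|$. We claim that after step $j$ the maximal cones are the $C_{j,l}$, together with cones of determinant at most $R^2/q$, each of which omits some $e_i$ with $i\in I$.

For $j=1$ the other cones have determinants $w_i/q$, $i\in I$. For the next step we note that
$$p_{j+1}=\frac{q-j-1}{q-j}\,p_j+\frac1{q-j}\sum_{i\in I}w_ie_i .$$
So only the cones $C_{j,l}$ are subdivided. Replacing $p_j$ by $p_{j+1}$ gives $C_{j+1,l}$, and replacing $e_i$, $i\in I$, gives a cone of determinant $w_i|w_l|/q$. This proves the claim. At the end $C_{q-1,l}$ has determinant $|w_l|/q$, as required.

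\emph{Perturbation.} Approximate each centre by points of $\Lambda_k$ and perform the star subdivisions in the same order. Passing to a subsequence, we may assume that at each stage the labelled set of maximal cones does not depend on $k$. We claim that each of them either has determinant tending to $0$, or tends to a maximal cone of the same stage of the subdivision above.

Indeed, a new cone arises from a cone with generators $a_1,\dots,a_d$, containing the new centre $p=\sum c_ia_i$, by replacing some $a_i$ with $p$. This multiplies the determinant by $c_i$. The $c_i$ are bounded as $k\to\infty$, since all these vectors lie in the orthant and have nonzero limits. If the old determinant tends to $0$, so does the new one. Otherwise the old cone tends to a cone of the limit subdivision containing the limit of $p$, and $c_i$ converges. The two alternatives of the claim then correspond to $\lim c_i=0$ and $\lim c_i>0$.

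So for large $k$ condition a) holds and all the determinants are at most $2R^2/q$. Passing to primitive generators can only lower them. Hence $\mu(\tau')\leq(2R^2/q)\,\mu(\tau_k)$, and the subdivision of $\tau_k$ is economical. This is a contradiction.
\end{proof}

\begin{prop}\label{prop:resolution}
Let $\varepsilon>0$. Every simplicial fan $\Sigma$ in $V$ has a smooth subdivision, obtained by star subdivisions, in which each $\sigma\in\Sigma$ is cut into at most $c(n,\varepsilon)\,\mu(\sigma)^{1+\varepsilon}$ cones of dimension $\dim\sigma$.
\end{prop}

\begin{proof}
Put $\delta=\varepsilon/n$. The algorithm has two phases.
\begin{itemize}
\item As long as some cone $\tau$ has an economical subdivision, perform it on the whole fan.
\item Then, as long as some cone is not smooth, perform a star subdivision at a primitive lattice point $\sum t_iv_i$ with $0\leq t_i<1$, where the $v_i$ are its primitive generators.
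\end{itemize}
A move of the first phase affects only the cones $\tau+\rho$ having $\tau$ as a face. It replaces them by the cones $\tau'+\rho$, and
$$\mu(\tau'+\rho)/\mu(\tau+\rho)=\mu(\tau')/\mu(\tau).$$
In both phases a cone which is cut is replaced by finitely many cones of smaller multiplicity, so the algorithm stops. At the end of the first phase, Lemma \ref{lem:step} and induction on the dimension show that all the multiplicities are at most $B=h_2\cdots h_n$.

Fix $\sigma\in\Sigma$ of dimension $d\geq1$, and let $\ell$ be the linear function on its span which equals $1$ on its primitive generators. For a $d$-dimensional cone $\sigma'\subset\sigma$ occurring in the algorithm, let $L(\sigma')$ be the maximum of $\ell$ on the primitive generators of $\sigma'$. During the first phase $L\mu^\delta$ does not increase when we pass from a cone to one of its pieces. So at its end $L\leq\mu(\sigma)^\delta$. During the second phase each cut multiplies $L$ by at most $n$, and at most $B$ successive cuts are possible.

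Thus the final cones satisfy $L\leq n^B\mu(\sigma)^\delta$. Their simplices have volume $1/d!$ and disjoint interiors, and they lie in $\sigma\cap\{\ell\leq n^B\mu(\sigma)^\delta\}$. Their number is therefore at most $n^{dB}\mu(\sigma)^{1+d\delta}$.
\end{proof}

In an economical subdivision $R\leq\mu(\tau)^\delta$. So each move is found by a finite search, which does not require knowing the $h_d$.

\section{The construction of an almost minimal model}\label{sec:construction}

\begin{teo}\label{teo:main}
Let $\A$ be an essential divisorial arrangement and let $\varepsilon>0$. There is a good fan $\Delta$ such that the projective wonderful model $\W=\W(\A,\Delta)$ satisfies
$$s(\W)\leq c(n,\varepsilon)\,\beta(\A)^{1+\varepsilon}\leq c'(n,\varepsilon)\,s(\W')^{1+\varepsilon}$$
for every wonderful model $\W'$ of $\emme(\A)$. If $n\leq3$, one can achieve $s(\W)\leq2^{n+1}\beta(\A)$.
\end{teo}

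\begin{proof}
Apply Lemma \ref{lem:sail} to $\Phi(\A)$, and then Proposition \ref{prop:resolution} to the resulting fan $\Sigma$. We obtain a smooth projective subdivision $\Delta$ of $\Phi(\A)$. For every $\A$-layer $\K$,
$$|\Delta_\K|\leq c\sum_{\sigma\in\Sigma\text{ spanning }V_\K}\mu(\sigma)^{1+\varepsilon}\leq c\,e(\K)^{1+\varepsilon}.$$
The first inequality of the theorem now follows from \eqref{eq:size}, and the second from Theorem \ref{teo:lower}.

For $n\leq3$ we use Danilov's resolution \cite{Da} instead. Subdivide $\Sigma$ at all the remaining lattice points of the bounded faces of the $P(C)$. This does not change the sums in Lemma \ref{lem:sail}. Now the simplex of each cone contains no lattice points except its vertices, so the cones of dimension at most $2$ are smooth.

By the terminal lemma \cite{MS}, such a $3$-dimensional cone of multiplicity $\mu>1$ has lattice $\Z^3+\Z p$ in the basis of its suitably ordered generators, where $p=\frac1\mu(a,\mu-a,1)$, $0<a<\mu$ and $\gcd(a,\mu)=1$. The star subdivision at $p$ gives cones of multiplicities $a$, $\mu-a$ and $1$. The relation $ae_1=\mu p-(\mu-a)e_2-e_3$ shows that the first is again smooth or of this form, and so is the second by symmetry. By induction we reach $2\mu-1$ smooth cones without touching any proper face. Hence $|\Delta_\K|\leq2e(\K)$, and we conclude by \eqref{eq:size}.
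\end{proof}

\section{A fan for all the arrangements of bounded height}\label{sec:universal}

From now on $n\geq2$ and $M=N=\Z^n$, with the Euclidean norm $|\cdot|$. For a positive integer $H$, let $\Phi_H$ be the fan cut out by all the nonzero characters with entries in $[-H,H]$. Its maximal cones are called \emph{chambers}. We denote by $\ang(C)$ the measure of the set of unit vectors in a cone $C$, the whole sphere having measure one.

\begin{lemma}\label{lem:tail}
For $t\geq1$, the chambers with $\ang(C)>tH^{-n(n-1)}$ have total measure $\ll t^{-1/(n-1)^2}$.
\end{lemma}

\begin{proof}
Let $0<\eta\leq1$ and $X\geq1$. For a unit vector $u$ consider the convex body
$$B_u=\{\xi\in\R^n\mid |\xi|\leq X,\ |\langle\xi,u\rangle|\leq X^{1-n}\},$$
whose volume is $\gg1$. Call $u$ \emph{bad} if $\eta B_u$ contains a nonzero lattice point. The bad vectors have measure
$$\ll\sum_{0<|\chi|\leq\eta X}\frac{\eta X^{1-n}}{|\chi|}\ll\eta^n .$$
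If $u$ is not bad, Minkowski's second theorem bounds the last successive minimum of $B_u$ by $O(\eta^{1-n})$. So every translate of $\rho B_u$ contains a lattice point, where $\rho=c\,\eta^{1-n}$ and $c$ depends only on $n$.

Take $X=H/(8\rho)$, and suppose first that $X\geq1$. Let $C$ be a chamber containing a vector $u$ which is not bad. Since $C$ lies in an orthant, any other unit vector of $C$ can be written as $u'=u\cos\theta+w\sin\theta$, with $w$ a unit vector orthogonal to $u$ and $0<\theta\leq\pi/2$. Choose a lattice point
$$\chi\in\tfrac H2\,w-2\rho X^{1-n}u+\rho B_u .$$
Then $|\chi|\leq H/2+3\rho X<H$ and $\langle\chi,u\rangle<0$. Consequently
$$0\geq\langle\chi,u'\rangle\geq\tfrac38H\sin\theta-3\rho X^{1-n},$$
that is, $\sin\theta\leq X^{-n}$. Hence
$$\ang(C)\ll X^{-n(n-1)}\ll\eta^{-n(n-1)^2}H^{-n(n-1)} .$$
If $X<1$, this estimate holds trivially for every chamber. In both cases the chambers which violate it have total measure $\ll\eta^n$. As $\eta$ is arbitrary, the lemma follows.
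\end{proof}

\begin{teo}\label{teo:universal}
There is a fan $\Delta^H$ with $\ll H^{n(n-1)}$ cones which is good for every arrangement of layers of height at most $H$. Every fan which is good for all these arrangements has $\gg H^{n(n-1)}$ cones.
\end{teo}

\begin{proof}
Let $\Sigma^H$ be a projective simplicial subdivision of $\Phi_H$ with no new rays. Let $\Delta^H$ be obtained from it by Proposition \ref{prop:resolution}, with $\varepsilon=n^{-2}$. It is smooth and projective and subdivides $\Phi_H$, so it is good for all the arrangements in question.

The primitive generators of the rays of $\Phi_H$ have length $\ll H^{n-1}$. So, with $Q=H^{n(n-1)}$, every maximal cone $\sigma\in\Sigma^H$ satisfies $\mu(\sigma)\ll Q\ang(\sigma)$. The number of maximal cones of $\Delta^H$ is therefore
$$\ll\sum_\sigma\mu(\sigma)^{1+\varepsilon}\ll Q\sum_{C\text{ chamber}}\ang(C)\,\big(Q\ang(C)\big)^{\varepsilon}\ll Q\Big(1+\sum_{k\geq0}2^{k\varepsilon-k/(n-1)^2}\Big)\ll Q,$$
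by Lemma \ref{lem:tail}.

The same lemma shows that, for a large constant $t$, half of the sphere is covered by chambers of measure at most $t/Q$. So there are $\gg Q$ chambers. A fan which is good for all the hypersurfaces of height at most $H$ subdivides $\Phi_H$, and this gives the lower bound.
\end{proof}

\section{The size of the models in terms of the height}\label{sec:height}

For a sublattice $\Gamma\subset\Z^n$, let $\det\Gamma$ be its Euclidean covolume in its span, so that $\det\Gamma\geq1$. If $\Gamma$ is a direct summand, then $N\cap\Gamma^\perp$ has the same covolume. We need two known results.
\begin{itemize}
\item The flatness theorem (see \cite{KL}): if a convex body in $\R^d$ has no interior lattice points, then some nonzero integral linear function varies on it by at most a constant depending only on $d$.
\item The theorem of \cite{CHKM}: for a polyhedron in $\R^n$ given by $k$ integral inequalities with coefficients in $[-H,H]$, the convex hull of its lattice points has $O_{n,k}((\log2H)^{n-1})$ vertices.
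\end{itemize}

\begin{lemma}\label{lem:volume}
Let $\Gamma$ be a direct summand of $M$ of rank $n-d$, with $d\geq1$. Let $C$ be a pointed cone of dimension $d$, cut out in $U=\Gamma^\perp$ by at most $k$ inequalities $\chi_i\geq0$, where the $\chi_i\in M$ have entries in $[-H,H]$. Then, with a constant depending on $n$ and $k$,
$$e(C)\ll H^{d(d-1)/2}\,(\det\Gamma)^{d-1}\,(\log2H)^{n^2}.$$
\end{lemma}

\begin{proof}
The polyhedron $P(C)$ is the convex hull of the lattice points of $C\cap\{\sum\chi_i\geq1\}$. By \cite{CHKM}, a triangulation of its bounded facets without new vertices has $\ll(\log2H)^{n^2}$ simplices. So it suffices to prove that the cone $\sigma$ over one of them satisfies $\mu(\sigma)\ll H^{d(d-1)/2}(\det\Gamma)^{d-1}$.

We work in $U^*$, with the lattice $M'=M/\Gamma$. Every sublattice of $M'$ has covolume at least $1/\det\Gamma$, since its preimage in $M$ has covolume at least $1$. We discard the $\chi_i$ which vanish on $U$. Let $\psi\in U^*$ be equal to $1$ on the generators of $\sigma$. Then $\psi\geq1$ on all the nonzero lattice points of $C$. We can write $\psi=\sum c_i\chi_i$ with $c_i\geq0$ and at most $d$ nonzero terms. Each $\chi_i$ is at least $1$ on some generator of $\sigma$, so $c_i\leq1$ and $|\psi|\ll H$. Put
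$$\Pi=C\cap\{\psi\leq1\},\qquad\|\xi\|=\max_{y\in\Pi}|\langle\xi,y\rangle| .$$

We construct rational subspaces $0=L_0\subset\dots\subset L_d=U^*$, with $\dim L_j=j$, such that
\begin{equation}\label{eq:flag}
A_j\gg1/H\qquad\text{and}\qquad\|\xi\|\ll A_j|\xi|\quad\text{for }\xi\in L_j .
\end{equation}
Here $A_j=H^{j-1}/\delta_j$, where $\delta_j$ is the covolume of $L_j\cap M'$ and $\delta_0=1$. Suppose that $L=L_j$ has been found and $j<d$.

\emph{Claim: there is $\theta\in(M'+L)\setminus L$ with $|\theta|\ll H$ and $\|\theta\|\ll HA_j$.}

The rational polytope $\Pi\cap L^\perp$ has $0$ as a vertex, and it has no lattice point in its interior relative to $L^\perp$. So there is $\lambda\in M'\setminus L$ whose absolute value on this polytope is $\ll1$. This follows from the flatness theorem, and it is trivial if the polytope does not span $L^\perp$. By linear programming duality,
$$\pm\lambda=b^\pm\psi-\sum a_i^\pm\chi_i+\gamma^\pm,\qquad 0\leq b^\pm\ll1,\quad a_i^\pm\geq0,\quad\gamma^\pm\in L .$$
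We may assume that each sum has at most $d$ terms, all with $\chi_i\notin L$. Adding the two equations gives $\sum a_i\chi_i=b\psi+\gamma$, where $a_i=a_i^++a_i^-$, $b\ll1$ and $\gamma\in L$. Let $a=\max a_i$. Then $|\gamma|\ll(1+a)H$. The $\chi_i$ are nonnegative on $\Pi$, so \eqref{eq:flag} gives
$$a_i\|\chi_i\|\leq b+\|\gamma\|\ll(1+a)HA_j .$$
If $a\geq1$, take $\theta=\chi_i$ with $a_i=a$. If $a<1$, take $\theta=\lambda-\gamma^+=b^+\psi-\sum a_i^+\chi_i$. This proves the claim.

Put $L_{j+1}=L+\R\theta$, and let $\theta'$ be the component of $\theta$ orthogonal to $L$. Then $\|\theta'\|\ll HA_j$ and $\delta_{j+1}/\delta_j\leq|\theta'|\ll H$. It follows that $\|\theta'\|\ll A_{j+1}|\theta'|$ and $A_j\ll A_{j+1}$, which gives \eqref{eq:flag} for $j+1$.

In an orthonormal basis adapted to the $L_j$, the polytope $\Pi$ lies in a box with sides $\ll A_j\leq H^{j-1}\det\Gamma$, for $j=1,\dots,d$. It contains the simplex of $\sigma$. Dividing the volume of the box by $\det\Gamma$ gives the required bound.
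\end{proof}

Let $S_n(m,H)$ be the least number such that every arrangement of at most $m$ layers of height at most $H$ has a projective wonderful model of size at most $S_n(m,H)$.

\begin{teo}\label{teo:height}
\begin{enumerate}
\item[1)] For fixed $m\geq n\geq3$ we have $S_n(m,H)=H^{n(n-1)/2+o(1)}$ as $H\to\infty$.
\item[2)] For all $m\geq n\geq2$ and $H\geq1$,
$$(mH)^n\ll S_n(m,H)\ll(mH)^n+H^{n(n-1)} .$$
In particular $S_n(m,H)$ has exact order $(mH)^n$ when $m\geq H^{n-2}$.
\end{enumerate}
The lower bounds also hold for models which are not projective.
\end{teo}

\begin{proof}
\emph{Lower bounds.} For 1), consider the $n$ hypersurfaces
$$x_1^H=x_2,\quad x_2^H=x_3,\quad\dots,\quad x_{n-1}^H=x_n,\quad x_n=1 .$$
The cone $C=\{Hy_i\geq y_{i+1}\text{ for }i<n,\ y_n\geq0\}$ belongs to $\Phi(\A)$. It is generated by the vectors $(1,H,\dots,H^{j-1},0,\dots,0)$, for $j=1,\dots,n$. These lie on $y_1=1$, and all the nonzero lattice points of $C$ have $y_1\geq1$. So $\beta(\A)\geq e(C)=H^{n(n-1)/2}$, and Theorem \ref{teo:lower} applies.

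For 2), the primitive characters $He_i+e_{i+1}$, for $i<n$, and $He_n+(-1)^{n+1}e_1$ have determinant $H^n+1$. Take $\lfloor m/n\rfloor$ parallel hypersurfaces for each of them. This arrangement has $\gg(mH)^n$ zero-dimensional layers, and Theorem \ref{teo:lower} applies again.

\emph{Reduction to the divisorial case.} Given $\A$, write each of its elements as the intersection of at most $n$ hypersurfaces of height at most $H$, and add the hypersurfaces $x_i=1$. We obtain an essential divisorial arrangement $\A'$ with $\ll m$ elements. Every $\A$-layer is an $\A'$-layer, and a fan $\Delta$ which is good for $\A'$ is good for $\A$. By Proposition \ref{prop:strata}, $s(\W(\A,\Delta))\leq s(\W(\A',\Delta))$. So it suffices to treat $\A'$.

A flag of a layer $\K$ of codimension $r=n-d$ is determined by $\K$ and by an ordered $r$-tuple of hypersurfaces, with independent characters, whose intersection has $\K$ as a component. There are $\ll m^r$ such tuples. Fix one, let $\Gamma$ be the saturation of the lattice spanned by its characters, and let $\iota$ be the index of that lattice in $\Gamma$. The intersection has $\iota$ components, and
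\begin{equation}\label{eq:index}
\iota\det\Gamma\ll H^r .
\end{equation}

\emph{Upper bound in 1).} Here constants may depend on $m$, and $\Phi(\A')$ has a bounded number of cones. If $d\leq1$, then $\iota\,e(\K)\ll H^n\leq H^{n(n-1)/2}$. If $d\geq2$, Lemma \ref{lem:volume} and \eqref{eq:index} give
$$\iota\,e(\K)\ll H^{(d-1)(2n-d)/2}(\log2H)^{n^2}\leq H^{n(n-1)/2}(\log2H)^{n^2}.$$
Hence $\beta(\A')\leq H^{n(n-1)/2+o(1)}$, and we conclude by Theorem \ref{teo:main}.

\emph{Upper bound in 2).} Take $\Delta=\Delta^H$, as constructed in Theorem \ref{teo:universal}. We claim that
$$\iota\,|\Delta_\K|\ll H^{r+d(n-1)} .$$
For $d\leq1$ this follows from \eqref{eq:index}, and for $d=n$ it is Theorem \ref{teo:universal}. Let $2\leq d\leq n-1$. A ray of $\Phi_H$ in $V_\K$ is cut out by $\Gamma$ and by $d-1$ characters with entries in $[-H,H]$. So its primitive generator has length $\ll H^{d-1}\det\Gamma$. Comparing volumes, the multiplicities of the cones of $\Sigma^H$ spanning $V_\K$ add up to $\ll(H^d\det\Gamma)^{d-1}$. By Proposition \ref{prop:resolution}, with $\varepsilon=n^{-2}$, and by \eqref{eq:index},
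$$\iota\,|\Delta_\K|\ll H^{n(d-1)(1+\varepsilon)}\leq H^{n(d-1)+1}\leq H^{r+d(n-1)} .$$
This proves the claim. Now \eqref{eq:size} gives
$$s(\W(\A',\Delta))\ll\sum_{r=0}^n(mH)^r\,(H^{n-1})^{n-r}\ll(mH)^n+H^{n(n-1)} .$$
\end{proof}

\section{Some remarks on the construction}

For $n\geq4$, Theorem \ref{teo:main} falls short of a bound $s(\W)\ll\beta(\A)$. Such a bound would follow from Proposition \ref{prop:resolution} with $\varepsilon=0$, even with arbitrary projective subdivisions in place of star subdivisions. We have not proved this. The loss disappears in Theorem \ref{teo:universal} because cones of large multiplicity are rare there.

The comparison with all the models of one given arrangement is proved only in the essential divisorial case. For the other arrangements we have the worst-case statements of Theorems \ref{teo:universal} and \ref{teo:height}.

Finally, our toric varieties are not in general obtained from $(\mathbb P^1)^n$ by smooth blowups, as those of \cite[Proposition 6.1]{DG} are. As observed in \cite[Section 8]{DG}, the rest of that construction does not depend on this feature.

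\end{document}
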